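\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{{\sc Definition}}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Neighbourly dual polytopes that violate the Hirsch bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Il existe des polytopes simples qui ont le plus grand nombre possible de
sommets et dont le diam\`etre d\'epasse la borne de Hirsch.
\end{abstract}}

\begin{abstract}
There are simple polytopes that have the largest possible number of vertices
and whose diameter exceeds the Hirsch bound.
\end{abstract}

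\section*{Introduction}

A simplicial $d$-polytope is {\em neighbourly} when any $\lfloor d/2\rfloor$
of its vertices form a face. We call the polar of such a polytope a
{\em neighbourly dual} polytope. By McMullen's upper bound theorem \cite{M},
these are the simple polytopes with the most vertices for their dimension and
number of facets.

Hirsch conjectured that the graph of a $d$-polytope with $n$ facets has
diameter at most $n-d$. Santos \cite{Sa} disproved this in dimension $43$, and
Matschke, Santos and Weibel \cite{MSW} in dimension $20$. The latter example
has $40$ facets and $36\,425$ vertices, whereas a neighbourly dual polytope
with the same parameters has $40\,060\,020$ vertices.

For neighbourly dual polytopes, the known results point towards short paths.
Klee \cite{Kl} proved the Hirsch bound for the polars of cyclic polytopes.
Kalai \cite{Ka} showed that the graph of any neighbourly dual polytope has good
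expansion, and deduced a bound on its diameter that is polynomial in $n$ and
$d$. Miyata and Padrol \cite{MP} list the Hirsch bound for this class among the
problems on which their enumeration gives positive evidence. As far as we know,
it has remained undecided.

We prove that it fails. More precisely (Theorem~\ref{main}), {\em for every
$m\geq 35$ and every large enough $d$, there is a neighbourly dual $d$-polytope
with $d+m$ facets and diameter at least $m+1$.} For $m=35$, any $d\geq 32\,368$
will do. No attempt has been made to optimise these numbers, and the proof
needs no computer.

The natural approach is to make a known counterexample appear as a face of a
neighbourly dual polytope. This runs into a long-standing problem of Perles:
is every simplicial polytope a quotient (a face figure) of an even-dimensional
neighbourly polytope? Kortenkamp \cite{Ko} gave a positive answer for
$d$-polytopes with at most $d+4$ vertices, but those satisfy the Hirsch bound
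\cite{KW}, and the general problem is open (see \cite{MP}).

We get around it in two stages. First, we answer Perles' question positively
for all polytopes obtained from a simplex by lexicographic extensions and
deletions, whatever their dimension and number of vertices. For this, we
alternate Shemer's sewing \cite{Sh} with Padrol's Gale sewing \cite{P}. It
follows in passing that every PL sphere has a subdivision that bounds a
quotient of an even-dimensional neighbourly polytope.

Then we build a counterexample to the Hirsch conjecture inside this restricted
class. The plan is that of Santos: find a five-dimensional prismatoid of large
width, take wedges over it, and perturb. We also use his incidence pattern
between four vertices of each base, as presented in \cite[Section 2.1]{MSW}.
The new constraint is that each parameter of a lexicographic construction must
be negligible compared with all the previous ones. So we cannot choose
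coordinates, and we cannot leave the perturbation until the end. It has to be
carried along while the prismatoid is being built.

\section{Recalls}

\subsection{Configurations and their faces}

We refer to \cite{OM} for the material of this section.

A {\em configuration} is a finite labelled family of vectors spanning a real
vector space. The dimension $\rho\geq 1$ of this space is its {\em rank}. It is
{\em generic} if any $\rho$ of its elements form a basis. Two generic
configurations with the same labels and rank have the same {\em type} if, for
suitable orientations, corresponding determinants have the same sign.

Given an independent subset $G$ of a configuration $X$, with $|G|<\rho$, the
{\em quotient} $X/G$ consists of the images of the other elements modulo the
span of $G$. It is generic if $X$ is.

A subset $F$ of $X$ is a {\em face} if some nonzero linear form vanishes on $F$
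and is positive on $X\setminus F$. Thus $F$ is a face of $X/G$ exactly when
$F\cup G$ is a face of $X$.

Suppose $X$ is generic and has a face. Then $X$ generates a cone over a
simplicial $(\rho-1)$-polytope, and the faces of $X$ form the boundary complex
of this polytope. They only depend on the type of $X$. The maximal ones, the
{\em facets}, have $\rho-1$ elements. A {\em path} of length $m$ is a sequence
of $m+1$ facets, each obtained from the previous one by exchanging one element.
This is a path in the graph of the polar polytope.

\subsection{Neighbourly configurations}

In a generic configuration of rank $\rho$, any $\rho+1$ elements satisfy a
linear relation, unique up to a factor and without zero coefficient. It is
called a {\em circuit}.

\begin{definition}
A generic configuration of rank $2k+1$ is {\em neighbourly} if each of its
circuits has $k+1$ coefficients of each sign.
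\end{definition}

Equivalently, in any basis taken from the configuration, any other element has
exactly $k+1$ positive coordinates. In particular, a basis of odd rank is
neighbourly, and deleting elements without lowering the rank preserves
neighbourliness. For $k\geq 1$, these configurations are the homogenised vertex
sets of the neighbourly $2k$-polytopes.

A generic configuration $N$ of rank $\rho$ with $\rho+r$ elements, $r\geq 1$,
has a Gale transform, which is a generic configuration of rank $r$ with the
same labels. Quotients of $N$ correspond to deletions in its Gale transform.
Moreover, $N$ is neighbourly if and only if its Gale transform is
{\em balanced}, that is, every hyperplane spanned by $r-1$ elements leaves
equally many elements on both sides.

\subsection{Lexicographic extensions}

For a list of vectors $y_1,\dots,y_s$, we write
$$[y_1,\dots,y_s]=y_1+\epsilon y_2+\dots+\epsilon^{s-1}y_s .$$
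Each use of this notation involves a new parameter $\epsilon>0$, taken small
enough with respect to everything chosen before.

Let $X$ be generic of rank $\rho$, and suppose that the $y_i$ are elements of
$X$ or their opposites and span the space. Adding $p=[y_1,\dots,y_s]$ to $X$ is
a {\em lexicographic extension}. For any $\rho-1$ elements $S$ of $X$, we have
the rule
\begin{equation}\label{rule}
\begin{gathered}
\det(S,p)\ \mbox{has the sign of}\ \det(S,y_i),\\
\mbox{where $y_i$ is the first term whose label is not in $S$.}
\end{gathered}
\end{equation}
So $X\cup\{p\}$ is generic, and its type only depends on the type of $X$ and on
the list. Without changing this type, the list can be shortened to its first
$\rho$ terms with distinct labels.

We will need the following case of Padrol's Double Extension Theorem.

\begin{theorem}[{\cite[Section 4]{P}}]\label{padrol}
Let $a_1,\dots,a_r$ be distinct elements of a generic balanced configuration of
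rank $r$. Adding first $b=[a_1,\dots,a_r]$ and then
$c=[-b,-a_1,\dots,-a_{r-1}]$ gives a balanced configuration.
\end{theorem}

\subsection{Degenerations}

\begin{definition}
Let $X$ be generic. A configuration $X'$ with the same labels and rank is a
{\em degeneration} of $X$ if every nonzero determinant of $X'$ has the sign of
the corresponding determinant of $X$.
\end{definition}

We do not ask $X$ to be close to $X'$. The next statement is a standard
property of weak maps \cite[Section 7.7]{OM}. We include a proof.

\begin{proposition}\label{degen}
Let $X'$ be a degeneration of $X$ and $F$ a face of $X$. Then some nonzero
linear form is nonnegative on $X'$ and vanishes on the elements of $X'$
labelled by $F$.
\end{proposition}

\begin{proof}
This is clear in rank $1$. In higher rank, we use induction on $|X|$. We may
assume that $F$ is a facet, so that it is not empty.

If some $f\in F$ is nonzero in $X'$, then $X'/f$ is a degeneration of $X/f$,
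and we apply the induction hypothesis to the face $F\setminus\{f\}$.

Otherwise, $X'\setminus F$ still spans. It is a degeneration of $X\setminus F$,
of which the empty set is a face. The induction hypothesis gives a nonzero form
that is nonnegative on $X'\setminus F$, and this form vanishes on the zero
vectors labelled by $F$.
\end{proof}

\section{Lexicographic extensions and neighbourly polytopes}

A lexicographic extension of a neighbourly configuration is usually not
neighbourly. We show in this section that it is nevertheless a quotient of a
neighbourly configuration, as long as the following structure is available.

\begin{definition}
A {\em flag} of a neighbourly configuration $N$ of rank $2k+1$ is a sequence
$E_1,\dots,E_k$ of disjoint pairs of elements such that
$N/(E_1\cup\dots\cup E_j)$ is neighbourly for every $j$.
\end{definition}

The first proposition is Shemer's sewing theorem \cite{Sh}, in the
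lexicographic form given to it in \cite{P}. We reprove it, since we need it for
bases too.

\begin{proposition}\label{sew}
Let $N$ be neighbourly of rank $2k+1$, with a flag $E_j=\{x_j,y_j\}$, and let
$z$ be an element outside these pairs. Put
$$p=[x_1,y_1,-x_2,-y_2,\dots,(-1)^{k-1}x_k,(-1)^{k-1}y_k,(-1)^kz].$$
Then $N\cup\{p\}$ is neighbourly and has a flag.
\end{proposition}

\begin{proof}
For $k=0$, $p$ is a copy of $z$ and there is nothing to prove. Let $k\geq 1$
and write $p=x_1+\epsilon y_1-\epsilon^2p'$. By induction, adding the image of
$p'$ to $N/E_1$ gives a neighbourly configuration $M$ with a flag.

Let $S\subset N$ be a basis. We check that $p$ has $k+1$ positive coordinates
in $S$.

\begin{itemize}
\item If $x_1\notin S$, the coordinates of $p$ have the signs of those of
$x_1$.

\item Suppose $x_1\in S$ and $y_1\notin S$. The circuit on $S\cup\{y_1\}$
induces a circuit of $N/E_1$, which has $k$ coefficients of each sign. So $x_1$
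and $y_1$ have opposite signs in the former, which means that the
$x_1$-coordinate of $y_1$ is positive. The coordinates of $p$ then have the
signs of those of $y_1$.

\item If $x_1,y_1\in S$, the two corresponding coordinates of $p$ are positive.
The other ones have the signs of those of $-p'$ in the basis $S\setminus E_1$
of $M$, so $k-1$ of them are positive.
\end{itemize}

Hence $N\cup\{p\}$ is neighbourly. Now let $T$ and $T'$ be sequences of $2k-1$
and $2k-2$ distinct elements of $N\setminus E_1$. Then $\det(x_1,p,T)$ has the
sign of $\det(x_1,y_1,T)$, and
$$\det(x_1,p,y_1,T')=\epsilon^2\det(x_1,y_1,p',T').$$
So $(N\cup\{p\})/\{x_1,p\}$ has the type of $M$, with $y_1$ in the place of
$p'$. The pair $\{x_1,p\}$, followed by a flag of this quotient, is a flag of
$N\cup\{p\}$.
\end{proof}

The second proposition lets us put any element at the head of a flag.

\begin{proposition}\label{twin}
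Let $N$ be neighbourly of rank $\rho$ and $a\in N$. There is a neighbourly
configuration $N'$ of rank $\rho+2$, with two new labels $b$ and $c$, such
that:

i) $N'/\{b,c\}$ has the type of $N$;

ii) $N'/\{a,c\}$ has the type of $N$, with $b$ in the place of $a$.
\end{proposition}

\begin{proof}
If $N$ is a basis, take a basis for $N'$. Otherwise, apply Theorem~\ref{padrol}
to the Gale transform of $N$, with $a_1=a$, and let $N'$ be the Gale transform
of the result. Deleting $b$ and $c$ gives back the Gale transform of $N$.
Deleting $a$ and $c$ gives the same generic configuration, except that $a$ has
been replaced by the nearby vector $b$.
\end{proof}

\begin{theorem}\label{quot}
Let $X$ be obtained from a basis of rank $\rho$ by $s$ lexicographic
extensions, followed by deletions that do not lower the rank. Then $X$ has the
type of a quotient $N/G$, where $N$ is neighbourly. The rank of $N$ can be any
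odd number at least $\rho(4s+1)+1$.
\end{theorem}

\begin{proof}
Deletions can be performed in $N$ at the end, and the rank of $N$ can be raised
by Proposition~\ref{twin}~i). So it is enough to treat the extensions, with $N$
of rank at most $\rho(4s+1)+1$. We prove by induction on $s$ that $N$ can
moreover be chosen with a flag. For $s=0$, take a basis of odd rank, $\rho$ or
$\rho+1$.

Suppose $X$ has the type of $N/G$, where $N$ has a flag, and consider the
extension of $X$ by $[\sigma_1a_1,\dots,\sigma_\rho a_\rho]$, where the $a_i$
are distinct and the $\sigma_i$ are signs. Proposition~\ref{twin} provides two
operations on $N$ and its flag:

\begin{itemize}
\item[(I)] Apply it to a given element $a$. As a flag of $N'$, take $\{a,c\}$
followed by the old flag, in which $a$, if it occurs, is replaced by $b$.

\item[(II)] Apply it to any element. As a flag of $N'$, take $\{b,c\}$ followed
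by the old flag.
\end{itemize}

In both cases we add $b$ and $c$ to $G$, so that the quotient by $G$ keeps the
type of $X$.

Perform (I) with $a=a_\rho,a_{\rho-1},\dots,a_1$, in this order. Insert an
operation (II) between those for $a_{i+1}$ and $a_i$ whenever
$\sigma_i=\sigma_{i+1}$, and a last one if $\sigma_1=-1$. The $a_i$ being
distinct, no operation alters a pair created earlier in this sequence. So the
flag now begins with pairs that contain $a_1,\dots,a_\rho$ in this order, and
otherwise only elements of $G$. The pair containing $a_i$ is in odd position
exactly when $\sigma_i=+1$.

Add to this configuration the vector $p$ of Proposition~\ref{sew}. The result
is neighbourly and has a flag. Once the elements of $G$ are struck out, the
list defining $p$ begins with $\sigma_1a_1,\dots,\sigma_\rho a_\rho$. By
(\ref{rule}), applied to the sets containing $G$, the quotient by $G$ has the
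type of the required extension of $X$.

We have used at most $2\rho$ operations, so the rank has grown by at most
$4\rho$.
\end{proof}

\begin{corollary}
Every iterated stellar subdivision of the boundary of a simplex is the boundary
complex of a quotient of an even-dimensional neighbourly polytope. Every PL
sphere has a subdivision with this property.
\end{corollary}

\begin{proof}
Let $\{a_1,\dots,a_j\}$, $j\geq 2$, be a face of a generic configuration, and
complete it to a basis $a_1,\dots,a_\rho$. By (\ref{rule}), the vector
$[a_1,\dots,a_j,-a_{j+1},\dots,-a_\rho]$ is beyond the facets containing this
face and beneath the others. Adding it subdivides the face stellarly, which
proves the first assertion. The second follows, because any subdivision of a
complex is refined by some iterated derived subdivision of that complex
\cite[Chapter 1]{Z}, and derived subdivisions are sequences of stellar ones.
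\end{proof}

\section{Prismatoids and multiwedges}

This section contains a lexicographic version of Santos' strong $d$-step
theorem \cite{Sa}.

Let $E=\R^4$, with basis $e_1,\dots,e_4$, and complete this basis to a basis of
$\R^6$ by two vectors $o^+$ and $o^-$. We consider configurations whose
elements lie in $E$, in $o^++E$ or in $o^-+E$. We call them {\em directions},
{\em upper points} and {\em lower points} respectively.

\begin{definition}
A {\em lexicographic prismatoid} is a configuration $\Pi$ obtained from
$e_1,\dots,e_4,o^+,o^-$ by a sequence of steps of two kinds:

\begin{itemize}
\item[(D)] add a direction $[\pm z_1,\pm z_2,\pm z_3,\pm z_4]$;
\item[(P)] add a point $[u,\pm z_1,\pm z_2,\pm z_3,\pm z_4]$.
\end{itemize}

Here $z_1,\dots,z_4$ are distinct directions and $u$ is a point, all already
constructed. We denote by $V^+$ and $V^-$ the sets of upper and lower points. A
subset of $\Pi$ is {\em mixed} if it meets both.
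\end{definition}

The lists above do not span $\R^6$, and $\Pi$ is not generic. However:

\begin{proposition}\label{mixed}
Six elements of $\Pi$ form a basis if and only if they form a mixed set.

Moreover, let $p$ be added at some step, and let $S$ consist of five earlier
elements, with $S\cup\{p\}$ mixed. Then the list of $p$ has a first term $y$
whose label is not in $S$, this label forms a mixed set with $S$, and
$\det(S,p)$ has the sign of $\det(S,y)$.
\end{proposition}

\begin{proof}
A set that is not mixed lies in a subspace of dimension five. For the rest, we
use induction on the number of steps. If $S$ is mixed, it contains at most
three directions, so $y$ exists. If it is not, then $p$ is a point and $S$
contains no point of the same side, so $y$ is the first term $u$ of the list.
In both cases we get a mixed set. By induction $\det(S,y)\neq 0$, and this
determinant gives the leading term of $\det(S,p)$.
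\end{proof}

\begin{remark}\label{general}
Completing to mixed sets, we see that any four directions are independent, and
that so are any five elements of which one is a point. Suppose that $V^\pm$ has
at least five elements. Then $\conv V^\pm$ is a simplicial $4$-polytope. Its
{\em facet normals} are the nonzero linear forms on $E$ whose minimum on
$V^\pm$ (translated into $E$) is attained at four points. They vanish on no
direction of $\Pi$.
\end{remark}

\begin{definition}
A pair $(u,w)\in V^+\times V^-$ is {\em short} if there are a facet normal
$\varphi$ of $\conv V^+$ and a facet normal $\psi$ of $\conv V^-$ that both
attain their minimum on $V^+$ at $u$ and their minimum on $V^-$ at $w$.
\end{definition}

In the terminology of \cite{MSW}, a short pair is a cycle of length two in the
incidence pattern.

\begin{proposition}\label{dstep}
Let $\Pi$ be a lexicographic prismatoid without short pair, built with $\delta$
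steps (D), and let $n^\pm=|V^\pm|$ satisfy $n^+\geq n^-\geq 5$. Put
$$\rho=2(\delta+n^+)+4,\qquad s=\delta+n^++n^--2,\qquad m=n^++n^--5.$$
From a basis of rank $\rho$, we can obtain by $s$ lexicographic extensions,
followed by deletions, a configuration $X$ of rank $\rho$ with $\rho-1+m$
elements that has the following property: two of its facets have disjoint
complements and are joined by no path of length $m$.
\end{proposition}

\begin{proof}
Put $c=\delta+n^+$, and consider a space of dimension $\rho$ with basis
$$e_1,\dots,e_4,\quad o^+_1,\dots,o^+_c,\quad o^-_1,\dots,o^-_c .$$
We call the $o^\pm_i$ the {\em copies} of $o^\pm$.

\paragraph{Construction of $X$.}
Starting from this basis, we repeat the $s$ steps that build $\Pi$. In each
list, a term $o^\pm$ is replaced by $o^\pm_1,\dots,o^\pm_c$. Then a {\em tail}
is appended so that the list spans the whole space. Each step is thus a
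lexicographic extension of a generic configuration $Y$.

At each stage, let $A$ consist of the elements of $Y$ that correspond to
directions or to upper points, including the copies of $o^+$. Define $B$
likewise with the lower points. We claim that the tails can be chosen so that
$A$ and $B$ are always faces of $Y$. This holds at the start.

The quotient $Y/A$ initially has rank $c$, and $c-1$ elements will be added to
$A$. So its rank $r$ is at least $2$ whenever an element is about to be added
to $A$. As $A$ is a face, $Y/A$ has a facet $\{b_1,\dots,b_{r-1}\}$. Choose one
more element $b_r$ of $Y/A$ and put
$$T_A=(b_1,\dots,b_{r-1},-b_r).$$
Suppose that the list of $p$ begins with terms from $\pm A$, followed by $T_A$.
The image of $p$ in $Y/A$ is then beyond the chosen facet, and its ray is close
to that of $b_1$. So the enlarged cone is still pointed, and $p$ is alone on
one of its extreme rays. This means that $A\cup\{p\}$ is a face.

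Define $T_B$ in the same way, and note that $T_A$ only involves elements of
$B$, and $T_B$ elements of $A$.

\begin{itemize}
\item For an upper point $p$, start the tail with $T_A$. Then $A\cup\{p\}$ is a
face. So is $B$, because the first term of the list is an element of
$Y\setminus B$, with a positive sign.

\item For a lower point, start the tail with $T_B$, symmetrically.

\item For a direction $p$, start the tail with $T_A$ followed by $T_B$. The
terms before $T_A$ are in $\pm A$ and those before $T_B$ are in $\pm B$. So
both $A\cup\{p\}$ and $B\cup\{p\}$ are faces.
\end{itemize}

This proves the claim. Let $X$ be the final configuration $Y$ with all the
directions deleted, including $e_1,\dots,e_4$. It has
$2c+n^++n^--2=\rho-1+m$ elements, hence still rank $\rho$. It is the disjoint
union of two faces, $X^+=A\cap X$ and $X^-=B\cap X$.

\paragraph{Comparison with a multiwedge.}
Embed $\R^6$ in our space by fixing $E$ and sending $o^\pm$ to the sum of its
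copies. Let $Y'$ consist of the copies and of the images of the elements of
$\Pi\setminus\{o^+,o^-\}$. (This is the operation polar to a multiwedge.) We
show that $Y'$ is a degeneration of $Y$.

A basis taken from $Y'$ cannot omit two copies of $o^+$, since the two
corresponding coordinates are equal on all the other elements. The same goes
for $o^-$. So this basis contains a set $O$ made of all copies but one on each
side. Identifying the two remaining copies with $o^+$ and $o^-$, we have
$Y'/O=\Pi$, so the six other elements of the basis form a mixed set.

It remains to see that mixed sets have the same orientation in $Y/O$ and in
$\Pi$. This is true for the initial basis. For a mixed set $S\cup\{p\}$ in
which $p$ is the latest element, apply (\ref{rule}) in $Y$ to $O\cup S$. It
selects the same term $y$ as Proposition~\ref{mixed} does in $\Pi$, and in
particular never reaches the tail. We conclude by induction on the number of
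steps.

Deleting the directions from $Y'$ does not lower its rank, as $n^+\geq 5$. We
obtain a degeneration $X'$ of $X$.

\paragraph{The facets of $X$.}
For a facet $F$ of $X$, let $U(F)\subset V^+$ and $W(F)\subset V^-$ be the sets
of points that belong to $F$, where $o^\pm$ is counted if and only if all its
copies belong to $F$. As $|F|=2c+3$, we have
\begin{equation}\label{five}
|U(F)|+|W(F)|\geq |F|-2(c-1)=5 .
\end{equation}

Proposition~\ref{degen} gives a nonzero form that is nonnegative on $X'$ and
vanishes on $F$. Its restriction $\ell$ to $\R^6$ is nonnegative on
$V^+\cup V^-$ and vanishes on $U(F)\cup W(F)$. Also $\ell\neq 0$: otherwise the
form would vanish on $E$ and, being nonnegative on the copies, on each of them.

Suppose that $U(F)$ and $W(F)$ are both nonempty. Then (\ref{five}) is an
equality, by Proposition~\ref{mixed}. Moreover the restriction of $\ell$ to $E$
is nonzero. It attains its minimum on $V^+$ at the points of $U(F)$, and its
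minimum on $V^-$ at those of $W(F)$.

\paragraph{Paths.}
Choose facets $F_0\supset X^+$ and $F_m\supset X^-$. Their complements are
disjoint and have $m$ elements each. Assume that $F_0,F_1,\dots,F_m$ is a path.
Each step must then remove an element of $X\setminus F_m\subset X^+$ and insert
an element of $X\setminus F_0\subset X^-$. So the sets $U_t=U(F_t)$ decrease
and the sets $W_t=W(F_t)$ increase, by at most one element at a time.

We have $U_0=V^+$, which has at least five elements, so $W_0=\emptyset$.
Likewise $W_m=V^-$ and $U_m=\emptyset$.

Let $t$ be the first index with $W_t\neq\emptyset$. Then $W_t$ is a singleton
$\{w\}$ and $|U_t|=4$. Let $t'$ be the last index with $U_{t'}\neq\emptyset$.
Then $U_{t'}$ is a singleton $\{u\}$ and $|W_{t'}|=4$. As $t\leq t'$, we have
$u\in U_t$ and $w\in W_{t'}$.

The forms on $E$ attached to $F_t$ and $F_{t'}$ are therefore facet normals of
$\conv V^+$ and $\conv V^-$ respectively, and both are minimal at $u$ and at
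$w$. So $(u,w)$ is a short pair, a contradiction.
\end{proof}

\section{The counterexample}

It remains to build a lexicographic prismatoid without short pair. Each base
will be an approximate rectangle with a prescribed cone attached to each
corner. In a list, dots stand for any completion by directions already
constructed.

\subsection{The cones}

\begin{proposition}\label{cone}
Let $a$, $a'$, $g$ be, up to sign, three distinct directions. Let $\Phi$ be a
finite set of forms on $E$ that are positive on $a$ and $a'$. Let $\Omega$ be
an open cone of forms containing all the nonzero forms that vanish on $a$, $a'$
and $g$. Then four steps (D) produce directions $n_1,\dots,n_4$ such that:

i) $a$ and $a'$ are interior to the cone generated by the $n_i$;

ii) every form in $\Phi$ is positive on every $n_i$;

iii) every nonzero form vanishing on three of the $n_i$ belongs to $\Omega$.
\end{proposition}

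\begin{proof}
Put $n_1=[a,g,\dots]$ and $n_2=[a',g,\dots]$, with parameters $\epsilon_1$ and
$\epsilon_2$. When these tend to zero, $n_1$ tends to $a$, $n_2$ tends to $a'$,
and both $(n_1-a)/\epsilon_1$ and $(n_2-a')/\epsilon_2$ tend to $g$. Any three
of the vectors $a,a',n_1,n_2$ include $\{a,n_1\}$ or $\{a',n_2\}$, so their
span tends to the span of $a,a',g$. For small parameters, the basis
$(a,a',n_1,n_2)$ thus satisfies ii) and iii).

These two conditions are open. So they persist when we replace $a$ and $a'$ by
$$n_3=[a,-a',-n_1,-n_2]\qquad\mbox{and}\qquad n_4=[a',-n_3,-n_1,-n_2].$$
The second formula expresses $a'$ as a combination of $n_1,\dots,n_4$ with
positive coefficients. The first one then does the same for $a$.
\end{proof}

\subsection{The bases}

\begin{proposition}\label{base}
Suppose that $o\in\{o^+,o^-\}$ is still the only point of its side. Let $e,e'$
be two distinct directions, and $\Phi$ a finite set of forms on $E$ vanishing
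on neither of them. For each sign $\sigma$, let $g_\sigma$ be a direction other
than $e$ and $e'$, and $\Omega_\sigma$ an open cone containing all the nonzero
forms that vanish on $e$, $e'$ and $g_\sigma$.

Let $n\geq 20$. With $16$ steps (D) and $n-1$ steps (P), we can obtain on the
side of $o$ a set $V$ of $n$ points, among which are four {\em corners}
$u_{\alpha,\beta}$, indexed by pairs of signs, such that:

i) every $\varphi\in\Phi$ attains its minimum on $V$ only at
$u_{\alpha,\beta}$, where $\alpha$ and $\beta$ are the signs of $\varphi(e)$
and $\varphi(e')$;

ii) every facet normal of $\conv V$ that is minimal at $u_{\alpha,\beta}$
belongs to $\Omega_{\alpha\beta}$.
\end{proposition}

We call the product $\alpha\beta$ the {\em sign} of the corner
$u_{\alpha,\beta}$.

\begin{proof}
For each pair of signs, apply Proposition~\ref{cone} to $\alpha e$, $\beta e'$,
$g_{\alpha\beta}$, to the forms of $\Phi$ that are positive on $\alpha e$ and
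$\beta e'$, and to $\Omega_{\alpha\beta}$. Let $K_{\alpha,\beta}$ be the cone
generated by the four new directions. Then put
$$u_{+,+}=o,\quad u_{-,+}=[o,e,\dots],\quad u_{+,-}=[o,e',\dots],\quad
u_{-,-}=[u_{-,+},e',\dots].$$
Seen from $u_{\alpha,\beta}$, two of the other corners lie in directions close
to $\alpha e$, and the third one in a direction close to $\beta e'$. So all
three are interior to $u_{\alpha,\beta}+K_{\alpha,\beta}$.

Next, add near each corner the four points $[u_{\alpha,\beta},n_i,\dots]$,
where the $n_i$ are the generators of $K_{\alpha,\beta}$. Their differences
with the corner generate a simplicial cone $K'_{\alpha,\beta}$, as close to
$K_{\alpha,\beta}$ as we like. For small parameters, its generators still
satisfy ii) and iii) of Proposition~\ref{cone}, and the fifteen other points
are interior to $u_{\alpha,\beta}+K'_{\alpha,\beta}$.

If $n>20$, finish with $n-20$ more points $[o,e,\dots]$. They are interior to
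the four sets $u_{\alpha,\beta}+K'_{\alpha,\beta}$.

Hence $u_{\alpha,\beta}$ is a vertex of $\conv V$ with tangent cone
$K'_{\alpha,\beta}$, and both assertions follow.
\end{proof}

\subsection{The polytopes}

\begin{proposition}\label{prism}
For every $n^+\geq 20$, there is a lexicographic prismatoid without short pair
that has $n^+$ upper points and $20$ lower points, and is built with $34$
steps (D).
\end{proposition}

\begin{proof}
For a form $\varphi$ on $E$, let $\lambda(\varphi)$ be the sign of
$\varphi(e_1)\varphi(e_2)$ and $\mu(\varphi)$ the sign of
$\varphi(e_3)\varphi(e_4)$. We begin by adding the two directions
$$g=[e_1,e_2,e_3,e_4],\qquad h=[e_1,-e_2,e_3,-e_4].$$
For a nonzero form, we read from these formulas:
$$\begin{array}{|c||c|c|c|c|}
\hline
\mbox{If it vanishes on} & e_1,e_2,g & e_1,e_2,h & e_3,e_4,g & e_3,e_4,h\\
\hline
\mbox{then} & \mu=-1 & \mu=+1 & \lambda=-1 & \lambda=+1\\
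\hline
\end{array}$$
Let $\gamma$ and $\eta$ be nonzero forms as in the third and fourth columns.

Build $V^+$ by Proposition~\ref{base}, with
$$(e,e')=(e_1,e_2),\quad \Phi=\{\pm\gamma,\pm\eta\},\quad g_+=g,\quad g_-=h,
\quad \Omega_\sigma=\{\mu=-\sigma\}.$$
The first two columns show that these cones are admissible. Let
$\Omega'_\sigma$ be the set of forms whose minimum on $V^+$ is attained at a
single point, this point being a corner of sign $\sigma$. It is an open cone.
By the last two columns, $\pm\gamma\in\Omega'_-$ and $\pm\eta\in\Omega'_+$.

So we can build $V^-$ by Proposition~\ref{base}, with
$$(e,e')=(e_3,e_4),\qquad g_+=h,\qquad g_-=g,$$
with the cones $\Omega'_\sigma$, and with $\Phi$ made of one normal for each
facet of $\conv V^+$. By Remark~\ref{general}, these normals vanish neither on
$e_3$ nor on $e_4$. In all, we have used $2+16+16$ steps (D).

Assume that $(u,w)$ is a short pair, with facet normals $\varphi$ and $\psi$,
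and put $\sigma=\mu(\varphi)$.

\begin{itemize}
\item As $\varphi$ is a facet normal of $\conv V^+$ and is minimal at $w$, the
point $w$ is a corner of $V^-$, of sign $\sigma$.

\item As $\psi$ is a facet normal of $\conv V^-$ at this corner, it belongs to
$\Omega'_\sigma$. So $u$ is a corner of $V^+$, of sign $\sigma$.

\item As $\varphi$ is a facet normal of $\conv V^+$ at this last corner, it
belongs to $\Omega_\sigma$. So $\mu(\varphi)=-\sigma$.
\end{itemize}

This contradicts the definition of $\sigma$.
\end{proof}

\begin{theorem}\label{main}
Let $m\geq 35$ and $d\geq(2m+42)(4m+149)$. There is a neighbourly dual
$d$-polytope with $d+m$ facets whose graph has diameter at least $m+1$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{dstep} to the prismatoid of Proposition~\ref{prism},
with $n^+=m-15$. We get a configuration $X$, with $\rho=2m+42$ and $s=m+37$,
and two facets $F$, $F'$ of $X$ that have disjoint complements and are joined
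by no path of length $m$.

We have $d\geq\rho(4s+1)$. If $d$ is even, Theorem~\ref{quot} identifies $X$
with $N/G$, where $N$ is the homogenised vertex set of a simplicial neighbourly
$d$-polytope $Q$. If $d$ is odd, we do the same in dimension $d+1$ and take the
quotient by one element of $G$. A vertex figure of a neighbourly polytope of
even dimension $d+1\geq 4$ is neighbourly and has one vertex fewer, so the same
conclusion holds.

Since quotients preserve the difference between cardinality and rank, $Q$ has
$d+m$ vertices. Its facets $F\cup G$ and $F'\cup G$ differ in $m$ elements, so
any path between them has length at least $m$. A path of length exactly $m$
cannot remove an element common to both. All its facets would therefore contain
$G$, and it would give a path of length $m$ from $F$ to $F'$ in $X$.

Hence the polar of $Q$ has two vertices at distance at least $m+1$.
\end{proof}

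For $m=35$, the smallest polytope given by the theorem has dimension $32\,368$
and $32\,403$ facets.

Vertex decomposable complexes satisfy the Hirsch bound, by a theorem of Provan
and Billera \cite{PB}. So we also obtain:

\begin{corollary}
In every large enough dimension, there is a simplicial neighbourly polytope
whose boundary complex is not vertex decomposable.
\end{corollary}

Our argument only controls the paths whose facets all contain $G$, and so it
only exceeds the Hirsch bound by one. We do not know whether the excess is
unbounded among neighbourly dual polytopes.

\end{document}
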